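\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{Rectangular diagrams of foliations of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernavskikh and Dynnikov encoded finite depth foliations of link complements by rectangular diagrams and expected the restriction on the depth to be unnecessary. We confirm this. Every codimension-one foliation of a link complement that is tangent to the boundary has a rectangular diagram, and the diagram of the link can be prescribed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to show that the language of rectangular diagrams covers all codimension-one foliations of link complements in~$\mathbb S^3$ that are tangent to the boundary.

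A rectangular diagram of a surface, as defined by I.\,Dynnikov and M.\,Prasolov~\cite{DP17}, is a collection of rectangles in the two-torus, each standing for a disc in the three-sphere. M.\,Chernavskikh and I.\,Dynnikov~\cite{CD} let the rectangles vary in finitely many one-parameter families, called packs. The corners of the rectangles then trace graphs of holonomy maps. The discs fill the link complement apart from a few cavities, and deflating the cavities yields a foliation. The cavities have to be swept by moves of two kinds, flypes and bubble moves~\cite{DP20,DP21}, all pushing in the same direction.

It is proved in~\cite{CD} that a co-orientable taut foliation of finite depth has such a diagram if its boundary leaves are co-oriented away from the link, and a way to dispose of tautness is sketched. The leaves are normalized there by induction on the depth. This covers the foliations constructed by D.\,Gabai~\cite{G83}, but no foliation with a dense leaf. The latter are easy to find. For a fibered link with several components, perturb the closed one-form defining the fibration to an irrational class, and spin the leaves around the boundary. At the end of~\cite{CD} it is suggested that some other method should remove the finite depth hypothesis.

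We provide such a method. The foliation may be merely topological, and nothing is assumed about its depth, its tautness, or its co-orientation. The link may be empty, so all codimension-one foliations of~$\mathbb S^3$ are included. When the boundary leaves are co-oriented as in~\cite{CD}, we obtain a diagram in exactly the sense of that paper. In general, the tubes co-oriented towards the link appear at the other end of the packs.

Instead of normalizing leaves with respect to a given open book, we build an open book to fit the foliation. We begin with a triangulation in general position, which exists by W.\,Thurston's jiggling lemma~\cite{T74}; D.\,Calegari~\cite{C00} has studied foliations in such a position. We subdivide it so that all the vertices lie on an unknotted cycle and the sphere is swept by flips of a polygon spanning this cycle. The result is a layered triangulation, compare~\cite{JR}. Its construction is a three-dimensional relative of the two-page embedding of a subdivided planar graph~\cite{BK}. The leaves now meet the pages without closed curves, as in the theory of braid foliations~\cite{B83,BM90}. They are cut into rectangles by leading the centre of the page through all the saddles, which is how a single surface is treated in~\cite{DP17}. Cavities arise only at finitely many points, and we sweep them explicitly. The chain of flypes used for this resembles the decomposition of wrinkle moves in~\cite[Section~10]{CD}. From~\cite{CD} we need only the definitions and the basic properties of tiles, packs, and cavities.

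The paper is organized as follows. Section~\ref{defs-sec} contains the definitions and the main theorem. In Section~\ref{adapted-sec} we discuss triangulations adapted to a foliation, and in Section~\ref{layer-sec} we construct a layered one. Section~\ref{fan-sec} deals with the combinatorics of a single cavity. The diagram is assembled in Section~\ref{packs-sec}, and Section~\ref{recover-sec} shows that it represents the given foliation.

\section{Rectangles, packs, and the main result}\label{defs-sec}

We follow the notation of~\cite{CD}, where the facts quoted in this section can be found. The sphere is the join~$\mathbb S^1*\mathbb S^1$ with coordinates~$(\theta,\varphi,\tau)$. The circle~$\mathbb S^1_{\tau=0}$, parametrized by~$\varphi$, is the binding of an open book with pages~$\mathscr P_\theta=\{\theta\}*\mathbb S^1_{\tau=0}$. The apex of a page is its \emph{centre}. We write~$[x;y]$ for the arc of an oriented circle from~$x$ to~$y$.

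A \emph{rectangular diagram of a link} is a finite set~$R\subset\mathbb T^2$ lying on~$n$ meridians~$\theta_1,\dots,\theta_n$ and~$n$ longitudes~$\varphi_1,\dots,\varphi_n$, with two points on each. We number these lines cyclically and allow~$n=0$. The link~$\widehat R$ consists of~$n$ arcs. The $k$th arc lies in~$\mathscr P_{\theta_k}$ and joins, through the centre, the two points of the binding specified by~$R$.

A \emph{rectangle} is a product~$r=[\theta';\theta'']\times[\varphi';\varphi'']$ of two proper arcs. Its \emph{tile}~$\widehat r$ is a disc bounded by~$\{\theta',\theta''\}*\{\varphi',\varphi''\}$. For~$\theta\in(\theta';\theta'')$, the tile meets~$\mathscr P_\theta$ in an arc from~$\varphi'$ to~$\varphi''$ that separates~$(\varphi';\varphi'')$ from the centre. We say that~$r$ \emph{overlays}~$s$ if the $\theta$-side of~$r$ lies in the interior of that of~$s$, and the $\varphi$-side of~$s$ lies in the interior of that of~$r$. Two rectangles are \emph{compatible} if one overlays the other or they have at most corners in common. This is equivalent to the following condition:
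\begin{equation}\label{compat-eq}
\parbox{0.8\textwidth}{if a corner of either rectangle belongs to the other, then it is a corner of both, and they occupy opposite quadrants at it.}
\end{equation}
Tiles of compatible rectangles meet only in common sides and vertices.

By a \emph{diagram} we mean a finite collection of pairwise compatible rectangles with signs. Rectangles with sides on a common meridian or longitude must have equal signs exactly when they lie on the same side of it. In~\cite{CD} this is called an oriented rectangular diagram of a quasi-surface. A diagram is \emph{closed} if each corner is shared by two rectangles.

Let~$\varepsilon>0$ be less than half the distance between any two of the~$\theta_k$ and between any two of the~$\varphi_j$. For each ordered pair of points~$(\theta,\varphi)$, $(\theta',\varphi)$ of~$R$ on one longitude take the rectangle~$[\theta+\varepsilon;\theta'-\varepsilon]\times[\varphi-\varepsilon;\varphi+\varepsilon]$, and do the same for the meridians with the coordinates exchanged. These rectangles form the \emph{tube}~$\Omega_\varepsilon(R)$. Its tiles bound an open tubular neighbourhood~$N_\varepsilon(R)$ of~$\widehat R$. We put
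$$M=\mathbb S^3\setminus N_\varepsilon(R),\qquad N=\overline{N_\varepsilon(R)}.$$

\begin{defi}\label{moves-def}
Let~$a_0<\dots<a_4\leqslant a_0+2\pi$ and~$b_0<\dots<b_4\leqslant b_0+2\pi$. Up to reflections of the two coordinates, a \emph{flype} is a passage between two diagrams that replaces~$r_1,\dots,r_4$ by~$r_1',\dots,r_4'$, with the same signs, where
\begin{equation}\label{flype-eq}
\begin{aligned}
r_1&=[a_2;a_3]\times[b_1;b_4],&\qquad r_1'&=[a_0;a_3]\times[b_1;b_2],\\
r_2&=[a_1;a_2]\times[b_0;b_1],&r_2'&=[a_3;a_4]\times[b_2;b_3],\\
r_3&=[a_0;a_1]\times[b_1;b_2],&r_3'&=[a_2;a_3]\times[b_3;b_4],\\
r_4&=[a_1;a_4]\times[b_2;b_3],&r_4'&=[a_1;a_2]\times[b_0;b_3].
\end{aligned}
\end{equation}
The flype is \emph{positive} if~$r_1$ is negative.

Let an annulus~$A$, either vertical ($[\theta';\theta'']\times\mathbb S^1$) or horizontal ($\mathbb S^1\times[\varphi';\varphi'']$), cut a rectangle~$r$ into three. A \emph{bubble creation} replaces~$r$ by the three rectangles that make up the closure of the symmetric difference of~$r$ and~$A$. The two inside~$r$ inherit its sign. The creation is \emph{positive} if~$r$ is positive and~$A$ is vertical, or~$r$ is negative and~$A$ is horizontal. Otherwise the inverse move, a \emph{bubble reduction}, is called positive.
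\end{defi}

If all signs are reversed, the inverse of a positive move becomes positive.

A \emph{positive pack} is a continuous family of rectangles, ordered by a parameter in~$[0;1]$, in which both ends of the $\theta$-side move strictly inward and both ends of the $\varphi$-side move strictly outward. Reversing the order gives a \emph{negative pack}. Rectangles carry the sign of their pack. The corners trace four oriented \emph{corner arcs}, which are \emph{sloped}, that is, graphs of monotone functions. Two packs are \emph{almost compatible} if the following two conditions hold.
\begin{itemize}
\item Their rectangles are compatible, except perhaps for the first rectangle of one and the last rectangle of the other.
\item Whenever a corner arc of one meets a corner arc of the other, their union is a sloped arc, and their orientations agree.
\end{itemize}
For a finite collection~$\Xi$ of packs, $\Pi_{\min}(\Xi)$ and~$\Pi_{\max}(\Xi)$ denote the collections of the first and the last rectangles.

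\begin{defi}\label{diagram-def}
Let the components of~$R$ be divided into two groups, $R=R_+\sqcup R_-$. A \emph{rectangular diagram of a foliation} in the complement of~$\widehat R$ is a finite collection~$\Xi$ of packs such that:
\begin{enumerate}
\item any two of the packs are almost compatible;
\item $\Pi_{\max}(\Xi)=\Pi\sqcup\Omega_\varepsilon(R_-)$ and~$\Pi_{\min}(\Xi)=\Pi'\sqcup\Omega_\varepsilon(R_+)$, where~$\Pi'$ is obtained from~$\Pi$ by positive flypes and positive bubble moves;
\item $\Pi$ has no non-empty closed subdiagram.
\end{enumerate}
\end{defi}

For~$R_-=\varnothing$ this is the definition in~\cite[Section~8]{CD}. It is shown there that the tiles of the packs fill~$M$ except for a \emph{cavity}, a product region lying between the surfaces given by~$\Pi$ and~$\Pi'$ and pinched where they meet. Collapsing the cavity produces the foliation~$\widehat\Xi$ of~$M$. We use the same recipe when~$R_-\ne\varnothing$ or~$R=\varnothing$. For the diagrams constructed below, the product structure needed for this is obtained in Section~\ref{recover-sec}.

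\begin{theo}\label{main-thm}
Let~$R$ be a rectangular diagram of a link, possibly empty, and let~$\mathscr F$ be any codimension-one $C^0$ foliation of~$M=\mathbb S^3\setminus N_\varepsilon(R)$ having the components of~$\partial M$ as leaves. Then~$\mathscr F$ is co-orientable. Choose a co-orientation, and let~$R_+$ \emph(respectively, $R_-$\emph) consist of the components along whose tubes it points out of \emph(respectively, into\emph) $N_\varepsilon(R)$. Then there is a rectangular diagram of a foliation~$\Xi$, with these~$R_\pm$, such that~$\widehat\Xi$ is isotopic to~$\mathscr F$ relative to~$\partial M$.
\end{theo}

The proof occupies the rest of the paper, throughout which~$R$, $\varepsilon$, and~$\mathscr F$ are fixed.

\section{Triangulations adapted to a foliation}\label{adapted-sec}

\begin{lemm}\label{coor-lem}
The foliation~$\mathscr F$ is co-orientable and has no spherical leaf.
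\end{lemm}

\begin{proof}
The obstruction to co-orientability is a homomorphism~$H_1(M)\to\mathbb Z/2$. It vanishes on loops in~$\partial M$, where the inward direction co-orients the leaves, and~$H_1(M)$ is generated by meridians. By Reeb stability, a spherical leaf would force all leaves to be spheres. This is impossible on~$\mathbb S^3$, and also in the presence of a boundary torus.
\end{proof}

The simplices of our triangulations are embedded, but different simplices may have the same vertices. To avoid a clash of terms, the link of a vertex~$x$ will be called the \emph{sphere} of~$x$. Its vertices correspond to the edges at~$x$, and the star of~$x$ is the cone over it.

\begin{defi}
A triangulation of~$\mathbb S^3$ is \emph{adapted} if the following holds.
\begin{enumerate}
\item No vertex lies on~$\partial M$, and the vertices in~$M$ lie on pairwise distinct leaves.
\item Each tetrahedron~$\Delta$ has an affine structure and an affine function~$f$ such that~$\Delta\cap M=\{f\geqslant0\}$ and the plaques of~$\mathscr F$ in~$\Delta$ are the levels of~$f$.
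\end{enumerate}
Vertices in~$N$ are called \emph{inner}, and those in~$M$ \emph{outer}.
\end{defi}

The affine structures need not agree on common faces, so no restriction is imposed on the holonomy.

\begin{lemm}\label{exist-lem}
There are arbitrarily fine adapted triangulations.
\end{lemm}

\begin{proof}
Fill~$N$ with Reeb components. By~\cite{C01}, the resulting foliation of~$\mathbb S^3$ is isotopic to one with smooth leaves and a continuous tangent plane field. The jiggling lemma~\cite{T74} gives arbitrarily fine triangulations in general position with respect to this field. This means that, in a local chart, every edge of a simplex is transverse to all the planes of the field at the points of that simplex. Such a simplex is foliated in the same way as by the levels of an affine function. If it is small, it meets~$\partial M$ in at most one plaque.

General position is an open condition, and a leaf meets a transversal in countably many points. So a small perturbation puts the vertices on distinct leaves, off~$\partial M$. It remains to undo the smoothing isotopy.
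\end{proof}

By \emph{starring} we mean a stellar subdivision at an edge or a triangle.

\begin{lemm}\label{star-lem}
Any starring of an adapted triangulation can be realized by an adapted triangulation. If the starred simplex has both inner and outer vertices, the new vertex can be made inner or outer at will.
\end{lemm}

\begin{proof}
Choose a point of the simplex on the required side of~$\partial M$ and, if it is outer, on a leaf without vertices. Subdivide each tetrahedron containing it linearly. Two tetrahedra may produce different new edges in a common face. These edges have the same ends and cross the same plaques transversely, so a plaque-preserving isotopy of one of the tetrahedra makes them agree.
\end{proof}

\begin{lemm}\label{expel-lem}
Let~$x$ be an inner vertex of an adapted triangulation. Suppose that the inner and the outer vertices of its sphere span two non-empty connected subcomplexes. Then an isotopy supported in the star of~$x$ produces an adapted triangulation in which~$x$ is outer.
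\end{lemm}

\begin{proof}
By assumption, $\partial M$ meets the sphere of~$x$ in one circle, and hence meets the star in one disc~$F_0$. The nearby plaques~$F_t$, $0\leqslant t\leqslant2\delta$, of the star are also discs and form a product. Take~$\delta$ so small that this product contains no vertices, and such that the leaf through~$F_\delta$ contains none.

Foliate the star anew. Keep the foliation on the sphere and beyond~$F_{2\delta}$, assign the level~$\delta$ to~$x$, and fill the simplices with parallel normal discs accordingly. The level through~$x$ is the cone over a single circle, so the new foliation is non-singular at~$x$; see~\cite[Section~2]{C00}. Its levels~$t\in[0;2\delta]$ are discs with the same boundaries as the~$F_t$, and they again form a product. In both cases the rest of the star on the inner side is a ball.

Hence the identity map of the sphere extends to a homeomorphism of the star taking the new foliation to the old one. By the Alexander trick it is isotopic to the identity relative to the sphere. Apply it to the triangulation.
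\end{proof}

\section{Layering a triangulation}\label{layer-sec}

\begin{defi}
A \emph{layering} of a triangulation of~$\mathbb S^3$ is a cyclic sequence of discs~$D_0,D_1,\dots,D_m=D_0$, called \emph{pages}, with the following properties.
\begin{enumerate}
\item The pages are subcomplexes with a common boundary~$K$, which contains all the vertices. Thus each page is a polygon triangulated by diagonals.
\item $D_k$ is obtained from~$D_{k-1}$ by a flip of a diagonal, that is, by a push across a tetrahedron~$\Delta_k$.
\item Each tetrahedron is used once, and all pushes go in the same direction.
\end{enumerate}
The pages can be moved slightly apart to become pages of an open book with binding~$K$. The layering is \emph{standard} if an isotopy of~$\mathbb S^3$ preserving~$\widehat R$ then takes them to pages~$\mathscr P_\theta$.
\end{defi}

\begin{prop}\label{layer-prop}
There is an adapted triangulation with a standard layering such that:
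\begin{enumerate}
\item the simplices all of whose vertices are inner form the link~$\widehat R$;
\item each of the~$n$ arcs of~$\widehat R$ is a single edge, and it belongs to exactly one page.
\end{enumerate}
\end{prop}

We first describe a convenient model of~$(\mathbb S^3,\widehat R)$ in~$\mathbb R^3\cup\{\infty\}$. Let~$\Sigma$ be the surface of a cube centred at the origin, and let~$Q$ be the union of the surfaces~$h\Sigma$, $1\leqslant h\leqslant2$. We call~$h$ the height, call radial segments vertical, and project radially to~$\Sigma$.

On a face of~$\Sigma$ draw a tree~$Y$ made of~$n$ segments~$op_1,\dots,op_n$, numbered cyclically. Choose~$1<h_1<\dots<h_n<2$. If the $k$th arc of~$\widehat R$ joins~$\varphi_i$ to~$\varphi_j$, place the broken line~$p_iop_j$ at the height~$h_k$. Over each~$p_j$, connect the two endpoints by a vertical segment, and let~$u_j$ be its upper end. We obtain a link~$L$, which the points~$u_j$ cut into~$n$ \emph{arcs}.

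Let~$G\subset\Sigma$ be a disc containing~$Y$ with~$\partial G\cap Y=\{p_1,\dots,p_n\}$. On the vertical annulus over~$\partial G$ take a curve~$K_0$ that passes through the~$u_j$ and projects homeomorphically. Extend the discs~$h_kG$ along the annulus to~$K_0$ and move them apart. They become pages of an open book, and they carry the arcs of~$L$ in the pattern prescribed by~$R$.

So, if the~$p_j$ are numbered in the appropriate direction, there is an orientation preserving homeomorphism to~$\mathbb S^3$ that takes~$L$ to~$\widehat R$ and these discs to the pages~$\mathscr P_{\theta_k}$. All choices of~$G$ and~$K_0$ are isotopic, so this defines an isotopy class of homeomorphisms of pairs. We identify the model with~$\mathbb S^3$ only by homeomorphisms from this class.

\begin{lemm}\label{model-lem}
Suppose that a triangulation of the model is linear in~$Q$ and is a cone in each of the two complementary balls, and that~$L$ and the spheres~$h_k\Sigma$ are subcomplexes. Then, after finitely many starrings in~$Q$, it has a layering in which each arc of~$L$ lies in a page.
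\end{lemm}

\begin{proof}
\emph{Step 1: putting the vertices on a wall.} Let~$V\subset\Sigma$ be the projection of the set of vertices in~$Q$. Choose a simple closed polygonal curve~$\Gamma\supset V$ that bounds a disc~$G\supset Y$ and meets~$Y$ only in points of~$V$. It can be obtained from the boundary of a thin disc around~$Y$ by pushing disjoint fingers to the points of~$V$. The \emph{wall} is the vertical annulus~$W\subset Q$ over~$\Gamma$. We make it a subcomplex by starring only at points of~$W$.

First take the vertical segments over the points of~$V$ and over the corners of~$\Gamma$. Turn each into a union of edges by starring successively at the points where it passes from one simplex to the next.

These segments cut~$W$ into planar strips. For each strip, star all the edges that cross it, at the crossing points. New edges start on the plane of the strip, so the process terminates. The section of a simplex by this plane is convex and cannot cross the two vertical sides of the strip. Hence a simplex that crosses the strip has an edge that does. No such simplex remains, so the strip is a subcomplex.

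Finally, star the edges of~$W$ so that the vertical segments through all the new vertices become unions of edges as well. Now all the vertices in~$Q$ lie on finitely many vertical segments of~$W$, which we call \emph{strands}. Add one more if necessary to make their number even. Move the strands slightly, keeping them vertical, so that no three are coplanar. This does not change the combinatorics.

\smallskip\emph{Step 2: sweeping the two sides of the wall.} The wall cuts~$Q$ into two balls. Let~$B$ be either of them. It projects to a polygon whose vertices correspond to the strands. A \emph{section} is a subcomplex of~$B$ that projects homeomorphically onto this polygon. The top, the bottom, and the intersections of~$B$ with the spheres~$h_k\Sigma$ are sections.

A tetrahedron of~$B$ either has a vertical edge or has its vertices on four different strands. In the latter case it projects to a convex quadrilateral, since no strand passes through the interior of~$B$, and we call it a \emph{block}. The union of all the tetrahedra of~$B$ around a vertical edge is also called a block. Every vertical triangle contains a vertical edge, so a block lies on one side of any section.

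We claim that if~$S\ne S'$ are sections and~$S$ is nowhere higher than~$S'$, then some block between them has its entire bottom in~$S$. Take a triangle~$T$ of~$S$ that is not in~$S'$, and the block~$X$ directly above it. Suppose that the bottom of~$X$ is not contained in~$S$. Moving in this bottom away from~$T$, we reach a first interior edge~$e$ beyond which it leaves~$S$.

Let~$T'$ be the triangle of~$S$ beyond~$e$. It is not in~$S'$, and the block~$X'$ above it differs from~$X$. The points just above the middle of~$e$ are interior to~$X$, so~$e$ is on the boundary of the bottom of~$X'$. Since~$e$ projects to a diagonal of the polygon, the whole of~$X'$ lies on the far side of that diagonal. Repeat the argument with~$T'$ and~$X'$. The far sides of the successive diagonals strictly decrease, so we arrive at the required block.

Thus a section can be raised from the bottom of~$B$ to its top one block at a time, passing through all the sections at the heights~$h_k$.

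\smallskip\emph{Step 3: the layering.} Call the strips between consecutive strands alternately odd and even. Let~$K$ consist of the strands, the top edges of the odd strips, and the bottom edges of the even ones. Reroute one of these top edges, $e_1$, across the triangle that joins it to the apex of the outer cone. Do the same with one bottom edge, $e_0$, and the apex of the inner cone. Now~$K$ is a cycle through all the vertices.

For a section~$S$ of either ball, let~$D(S)$ be the union of~$S$, the parts of the odd strips above~$S$, the parts of the even strips below~$S$, and the two triangles just mentioned. This is a disc bounded by~$K$.

Raising~$S$ across a block without a vertical edge is a flip in~$D(S)$. Consider a block around a vertical edge~$pp'$, with~$p$ below~$p'$. Its tetrahedra are~$pp'w_iw_{i+1}$, $0\leqslant i<s$, where~$pp'w_0$ lies in an odd strip and~$pp'w_s$ in an even one. Raising~$S$ across it amounts to the flips~$pw_i\mapsto p'w_{i+1}$, $i=0,\dots,s-1$.

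When~$S$ is the top of a ball, we flip across the tetrahedra joining the triangles of~$S$ to the outer apex. We start with the triangle containing~$e_1$ and proceed along the dual tree of~$S$. The resulting page is the same for both balls. The inner cone is treated in the same way.

We therefore obtain a layering by going up through one ball, across the outer cone, down through the other ball, and across the inner cone. The $k$th arc of~$L$ lies in~$D(h_kG)$, because its vertical parts lie on~$K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{layer-prop}]
Isotopies supported in the interior of~$N$ do not affect adaptedness. We use them without mention to keep the link under consideration equal to~$\widehat R$.

\smallskip\emph{Step 1: passing to the model.} Take a fine adapted triangulation. Star every edge that crosses~$\partial M$, making the new vertices inner. The simplices with only inner vertices now form a union~$U$ of solid tori, and~$N\setminus U$ is a collar. From now on a new vertex is made inner only if it lies in~$U$.

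Pick two vertices whose stars are disjoint from each other and from~$N$. Choose the identification with the model to be piecewise linear, to take these stars to the two balls complementary to~$Q$, and to take~$U$ to a derived neighbourhood of~$L$. Thus there is a piecewise linear function~$\rho:U\to[0;1]$ with~$\rho^{-1}(0)=L$ and~$\rho^{-1}(1)=\partial U$, whose positive levels are boundaries of regular neighbourhoods of~$L$.

In some subdivision the identification is linear on the simplices of~$Q$, the function~$\rho$ is affine on those of~$U$, and the spheres~$h_k\Sigma$ are subcomplexes. Any given subdivision can be refined by starrings of the original triangulation. Indeed, realize the latter linearly in a Euclidean space and take finitely many hyperplanes that cut out the cells of the subdivision. For each hyperplane in turn, star the edges of~$Q$ that cross it.

By Lemmas~\ref{star-lem} and~\ref{model-lem}, we get an adapted triangulation with a layering in which each arc of~$L$ lies in a page. As~$\rho$ is affine on simplices, $L$ is \emph{full}: any simplex with all its vertices in~$L$ belongs to~$L$.

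\smallskip\emph{Step 2: shortening the arcs.} Let an arc of~$L$ start with the vertices~$u,x,x'$, where~$u$ is one of the~$u_j$, and let it lie in a page~$D$. Let~$xw_1,\dots,xw_s$ be the diagonals of~$D$ inside the angle~$uxx'$, listed starting from~$u$, and put~$w_{s+1}=x'$. By fullness, $s\geqslant1$ and~$w_1,\dots,w_s$ are not in~$L$.

Insert into the layering, at the page~$D$, the flips
$$xw_i\mapsto uw_{i+1},\qquad i=1,\dots,s,$$
followed by their inverses in the reverse order. In other words, slit the sphere along the triangles of the angle and insert a ball made of~$2s$ tetrahedra. This changes the triangulation only inside~$U$, so it remains adapted.

The middle page of the insertion, and no other, contains the new edge~$ux'$. Replace the path~$uxx'$ in~$L$ by this edge, and say that~$x$ is \emph{dropped}. The new link is isotopic to the old one in~$U$. It is again full, and the shortened arc lies in the middle page.

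Continue until every arc is a single edge. Each arc had an interior vertex over~$o$, so each final edge is created by an insertion and lies in exactly one page.

The layering is now standard. Indeed, the page~$D(h_kG)$ is the disc~$h_kG$ extended along the wall to~$K$. Apart from its two detours, $K$ is a limit of curves of the form~$K_0$. The curve~$\partial G$ may touch~$Y$ at extra points, and~$K$ contains the vertical parts of~$L$, but the insertions have pushed each arc off~$K$ into its page. So the pages carrying the arcs are isotopic to those used to define the model. The remaining pages are discs in the balls between them.

\smallskip\emph{Step 3: expelling the inner vertices.} List the inner vertices other than the~$u_j$ as follows. First come those with~$\rho>0$, in the order of decreasing~$\rho$, with ties broken arbitrarily. Then come the dropped vertices, in the order in which they were dropped. For a listed vertex~$w$, call a vertex of its sphere \emph{early} if it is outer or precedes~$w$ in the list, and \emph{late} otherwise. We claim that the early and the late vertices span non-empty connected subcomplexes.

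Let~$\rho(w)=c>0$, and consider the triangulation before Step~2. Extend~$\rho$ affinely, giving it the value~$2$ at the outer vertices. The level~$\rho=c$ is a surface, so it meets the sphere of~$w$ in a circle. This circle separates a disc where~$\rho<c$ from a disc where~$\rho>c$. Since~$\rho$ is affine on simplices, the vertices in either open disc span a connected subcomplex, and each vertex on the circle is adjacent to vertices in both. So the claim holds however the ties are broken.

If~$w=x$ has just been dropped, its late vertices span the single edge~$ux'$. The complement of this edge in the sphere is connected, and so is the subcomplex spanned by the early vertices.

A subsequent insertion affects the sphere of~$w$ only if~$w$ is one of its~$w_1,\dots,w_s$. In that case the vertices~$u$ and~$x$ of the insertion are late for~$w$. In the sphere of~$w$, the vertex~$x$ is replaced by two copies, both adjacent to~$u$, and no edge between early vertices changes. Both subcomplexes stay connected. This proves the claim.

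Now apply Lemma~\ref{expel-lem} to the listed vertices in turn. The isotopies fix the link, and only the~$u_j$ remain inner.
\end{proof}

\section{Moving fans}\label{fan-sec}

This section is purely combinatorial. It describes what will happen at a vertex of the triangulation.

\begin{lemm}\label{flype-lem}
Suppose that a diagram contains the rectangles~$r_1,\dots,r_4$ of~\eqref{flype-eq}, and that no corner of the diagram lies in the interior of~$r_*=[a_1;a_2]\times[b_1;b_2]$. Then replacing them by~$r_1',\dots,r_4'$ gives a diagram.
\end{lemm}

\begin{proof}
The four new rectangles are pairwise compatible, and their signs agree with those of the old ones along all meridians and longitudes. Let~$s$ be another rectangle of the diagram. We check~\eqref{compat-eq}.

The new rectangles lie in the union of the old ones and the interior of~$r_*$. So a corner of~$s$ that belongs to a new rectangle is one of the corners of~$r_1,\dots,r_4$ not lying on~$r_*$. These corners persist, with the same quadrants occupied.

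The only new corners are~$(a_3,b_2)$, $(a_3,b_3)$, and~$(a_2,b_3)$. Each is interior to a vertical side of~$r_1$ and to a horizontal side of~$r_4$. If~$s$ contained one of them, then~$r_1$ would overlay~$s$, and~$s$ would overlay~$r_4$. The lower left corner of~$s$ would then be in the interior of~$r_*$.
\end{proof}

\begin{defi}
Let~$J$ be either a closed arc of the $\varphi$-circle or the whole circle cut at a point. We think of~$\theta$ as time. A \emph{moving fan} has a finite non-empty set of \emph{events} on the $\theta$-circle. Between consecutive events it consists of finitely many interior points of~$J$, called \emph{arms}. They cut~$J$ into \emph{sectors}, which are coloured alternately black and white, and one sector is \emph{marked}. The two extreme sectors never change colour, and their colours coincide if and only if~$J$ is an arc. Each event is of one of three kinds.
\begin{itemize}
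\item A \emph{crossing}: the mark passes to an adjacent sector, and the arm between the two is replaced by a new one, possibly in the same place.
\item A \emph{birth}: two arms appear in the marked sector, and the mark passes to the sector between them.
\item A \emph{death}: the reverse of a birth.
\end{itemize}
Every event thus involves two arms. The fan is \emph{connected} if these pairings join all its arms into one cycle.
\end{defi}

A sector is \emph{renewed} at an event if it borders an arm involved, or is split or formed by merging. A sector with ends~$x<y$ that lasts from a renewal at~$t$ to the next one at~$t'$ gives the rectangle
$$[t;t']\times[x;y]\ \text{ if it is unmarked},\qquad[t;t']\times[y;x]\ \text{ if it is marked}.$$
The rectangle is positive for unmarked black sectors and marked white ones, and negative otherwise. Let~$\Pi_b$ and~$\Pi_w$ be the collections given by the black and the white sectors.

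\begin{prop}\label{fan-prop}
Suppose that the fan is connected and that~$\Pi_0\sqcup\Pi_b$ and~$\Pi_0\sqcup\Pi_w$ are diagrams for some collection~$\Pi_0$. Then the second is obtained from the first by positive flypes and at most one positive bubble move.
\end{prop}

\begin{proof}
We use induction on the number of events. If there are no births, there are no deaths either. The arms then keep their order, and connectedness leaves only one arm at a time. So~$J$ is the whole circle, the two sectors give the same rectangles with the same signs, and~$\Pi_b=\Pi_w$.

Otherwise some birth, at a time~$t_0$, is followed by an event~$t_1$ that is not a birth. Exchanging the colours exchanges~$\Pi_b$ with~$\Pi_w$ and reverses all signs. We may therefore assume that the newborn sector~$(y,z)$ is white. Let~$(x,z')$ be the black sector in which it appears.

If~$t_1$ is a death, then by connectedness~$y$ and~$z$ are the only arms, and~$x,z'$ are the ends of~$J$. The collection~$\Pi_w$ consists of the positive rectangle~$[t_0;t_1]\times[z;y]$. The collection~$\Pi_b$ is obtained from it by a bubble creation along~$\mathbb S^1\times[z';x]$. The corresponding reduction is positive, as required.

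So let~$t_1$ be a crossing. After reflecting~$\varphi$ if necessary, it replaces~$y$ by an arm~$y'$. Consider the black sector immediately to the left of~$y'$. It is marked just after~$t_1$. At each of its renewals the mark either leaves it or returns to it, and the mark stays to the left of~$y'$ until an event involves~$y'$. Let~$t_2,\dots,t_{2k}$ be these renewals, the last one involving~$y'$. Let~$x_l$ be the left end of the sector during~$(t_l;t_{l+1})$, so that~$x_1=x$.

The arm~$z$ is not involved in any event after~$t_0$ up to and including~$t_{2k}$. Hence the sector~$(z,z')$ lasts until some later time~$t_*$. Thus, for some~$t_{-1}$, the collection~$\Pi_b$ contains
$$\begin{aligned}
c_{-1}&=[t_{-1};t_0]\times[z';x],&c_0&=[t_0;t_1]\times[x;y],\\
c_{2i-1}&=[t_{2i-1};t_{2i}]\times[y';x_{2i-1}],\quad&c_{2i}&=[t_{2i};t_{2i+1}]\times[x_{2i};y'],
\end{aligned}$$
where the indices run up to~$2k-1$, and also~$d=[t_0;t_*]\times[z;z']$. The rectangles~$c_l$ with odd~$l$ are negative. The collection~$\Pi_w$ contains
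$$w_1=[t_0;t_1]\times[z;y],\qquad w_2=[t_1;t_{2k}]\times[y';z].$$
Put
$$e_i=[t_1;t_{2i}]\times[y';z],\qquad d_i=[t_{2i};t_*]\times[z;z'].$$

Apply a flype to~$(r_1,r_2,r_3,r_4)=(c_1,c_0,c_{-1},d)$, with~$\varphi$ reflected in~\eqref{flype-eq}. It produces
$$[t_{-1};t_2]\times[z';x],\qquad d_1,\qquad e_1,\qquad w_1.$$
Then, for~$i=1,\dots,k-1$, apply a flype to~$(c_{2i+1},c_{2i},e_i,d_i)$. It produces
$$e_{i+1},\qquad d_{i+1},\qquad[t_{2i+1};t_{2i+2}]\times[z';x_{2i+1}],\qquad[t_{2i};t_{2i+1}]\times[x_{2i};z'].$$
In each case the inequalities required in Definition~\ref{moves-def} follow from the compatibility of the four rectangles. The flypes are positive, since~$r_1$ is negative.

We check that Lemma~\ref{flype-lem} applies. For the first flype, $r_*=[t_0;t_1]\times[z';x]\subset w_1$. For the others, $r_*=[t_{2i};t_{2i+1}]\times[y';z]\subset w_2$. The rectangles of~$\Pi_0$ are compatible with~$w_1$ and~$w_2$, so they have no corners inside~$r_*$. Neither do the other rectangles present. Indeed, there are no events between~$t_0$ and~$t_1$, and no arms between~$y'$ and~$z$ during~$(t_1;t_{2k})$.

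Now form a new fan by deleting the arms~$y$ and~$y'$, and also deleting~$z$ until the time~$t_{2k}$. The white sector between them merges with its two black neighbours, and the merged sector is marked whenever one of its parts was. The events~$t_0$ and~$t_1$ disappear. The event~$t_{2k}$ turns from a crossing into a birth, or from a death into a crossing. The new fan is connected, since three consecutive arms of the cycle have been replaced by one.

Denote its collections by~$\Pi_b'$ and~$\Pi_w'$. As~$e_k=w_2$, the lists above show that the flypes turn~$\Pi_b$ into~$\Pi_b'\sqcup\{w_1,w_2\}$. On the other hand, $\Pi_w=\Pi_w'\sqcup\{w_1,w_2\}$. Apply the induction hypothesis to the new fan and to~$\Pi_0\sqcup\{w_1,w_2\}$.
\end{proof}

\section{From a layering to packs of rectangles}\label{packs-sec}

Fix a triangulation and a layering as in Proposition~\ref{layer-prop}, and a co-orientation of~$\mathscr F$.

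We first choose a route for the centre. It is a closed path~$\gamma$ made of pieces~$\beta_1,\alpha_1,\dots,\beta_m,\alpha_m$. Here~$\beta_k$ is a straight segment in~$\Delta_k$ from an interior point of the removed diagonal to an interior point of the created one, and~$\alpha_k$ is a path in the interior of~$D_k$. We require the following.
\begin{itemize}
\item If~$D_k$ contains an arc of~$\widehat R$, then~$\alpha_k$ is a point of this arc. The path~$\gamma$ meets~$N$ only in the~$n$ subarcs through these points.
\item In~$M$, the path consists of finitely many transversals. The \emph{turning points}, where it reverses its transverse direction, are interior to the paths~$\alpha_k$ and lie on distinct leaves containing no vertices.
\end{itemize}
Such a path exists. Indeed, every edge not in~$\widehat R$ has an outer vertex, $\Delta_k\cap M$ is convex, and~$D_k\setminus N$ is connected unless~$D_k$ contains an arc of~$\widehat R$. The leaves through the outer vertices and the turning points are called \emph{special}.

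Let~$\gamma$ pause for an interval of time at each turning point. Similarly, blow up to an interval each outer vertex at which~$K$ reverses its transverse direction. Identify the time circle and the blown-up~$K$ with the $\theta$-circle and the $\varphi$-circle, oriented as the isotopy to the standard open book prescribes. We can arrange that~$\gamma$ is in~$N$ exactly during the intervals~$[\theta_k-\varepsilon;\theta_k+\varepsilon]$ and is on~$\widehat R$ at the times~$\theta_k$. We can also arrange that~$K\cap N$ consists of the intervals~$[\varphi_j-\varepsilon;\varphi_j+\varepsilon]$.

For each time~$\theta$ define a disc~$E_\theta$ spanning~$K$, with \emph{centre}~$\gamma(\theta)$. Along~$\alpha_k$ it is~$D_k$. Along~$\beta_k$ it is~$D_{k-1}$ with the quadrilateral of the flip replaced by the cone from~$\gamma(\theta)$ over its four sides. A \emph{trace} is a maximal connected union of intersections of plaques with~$E_\theta$.

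\begin{lemm}\label{trace-lem}
\emph{(i)} A trace without vertices is either an arc with both ends on~$K$ or a \emph{saddle}, that is, four arcs from the centre to~$K$.

\emph{(ii)} A trace that passes through an outer vertex~$v$ and misses the centre consists of arcs from~$v$ to~$K$. Take their far ends as arms, colour black the sectors on the negative side of the leaf, and mark the sector containing the centre. As~$\theta$ varies, this is a connected moving fan.
\end{lemm}

\begin{proof}
The diagonals cut~$E_\theta$ into triangles and at most one coned quadrilateral, and the dual graph is a tree. The apex of the cone lies in the tetrahedron, so its level is strictly between the extreme levels of the four vertices. Hence, in each cell, a trace consists of arcs joining different sides or joining a vertex to a side not containing it, with branching possible only at the apex. A trace therefore never returns across a diagonal. It is a finite tree that ends on~$K$. This gives~(i) and the first statement of~(ii).

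A trace keeps its ends, and the centre stays in the same complementary region, as long as the trace misses the centre. The centre can meet the trace of~$v$ in two ways.

First, it may hit an arm at a regular point or at a saddle. It then passes to the adjacent sector, and in the case of a saddle the arm acquires a new end. This is a crossing.

Second, it may pass through the plaque of~$\Delta_k$ that contains~$v$, if~$v$ is a vertex of~$\Delta_k$ whose level is not extreme. Compare the levels of the two neighbours of~$v$ in the quadrilateral. If they are on opposite sides of~$v$, there is one arm in the quadrilateral before and after, and this is a crossing. Otherwise there are two arms exactly when the diagonal at~$v$ is present, and the centre is then between them. This is a birth or a death.

The interval~$J$ is~$K$ cut at~$v$. Its extreme sectors have the same colour exactly when~$K$ turns at~$v$, that is, when~$v$ has been blown up. Finally, the arms and their pairings follow the curve in which the leaf meets the sphere of~$v$. This curve is a single circle, because the leaf is a surface at~$v$. There is at least one event, since otherwise the only arm would sweep out a spherical leaf.
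\end{proof}

A trace containing neither a vertex nor the centre is called a \emph{chord}. Follow a chord forward and backward in time until the centre crosses it. This does happen, since otherwise the chord would sweep out a spherical leaf. Suppose that the chord lives from~$\theta'$ to~$\theta''$ and separates the arc~$[\varphi';\varphi'']$ from the centre. We associate with it the rectangle~$[\theta';\theta'']\times[\varphi';\varphi'']$, which is positive if the centre is on the positive side of the chord. The chords created by a crossing of the centre have the sign opposite to that of the chords destroyed by it, so~$\theta'\ne\theta''$. The chord and its rectangle are \emph{ordinary} unless the chord lies on~$\partial M$ or is touched by the centre at a turning point.

Slide an ordinary chord to nearby leaves. Its ends move along transversals in~$K$, and the moments of its birth and death move along transversals in~$\gamma$. If the rectangle is positive, sliding in the positive direction enlarges the $\varphi$-side at both ends and shortens the life at both ends. If it is negative, the opposite happens. So the ordinary rectangles form strictly monotone families. A maximal family can end, in either direction, only in one of the following three ways.

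\smallskip\noindent\emph{Case 1: the chord reaches~$\partial M$.} The chords of~$\partial M$ cut off the vertices~$u_j$, except during~$(\theta_k-\varepsilon;\theta_k+\varepsilon)$, when two of them are replaced by two chords running along the $k$th arc. The limit rectangles therefore form~$\Omega_\varepsilon(R)$. They are first rectangles for~$R_+$ and last rectangles for~$R_-$.

\smallskip\noindent\emph{Case 2: the chord reaches one touched at a turning point.} Let~$[\theta';\theta'']$ be the pause. The limit from the side away from the centre is a single rectangle~$r$. On the side of the centre, the chords are crossed twice. Their limits are the three rectangles obtained from~$r$ by a bubble creation along~$[\theta';\theta'']\times\mathbb S^1$. If the centre is on the positive side, $r$ is positive and the creation is positive. Otherwise the reduction is positive. In both cases the limit from the negative side passes to the limit from the positive side by a positive bubble move.

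\smallskip\noindent\emph{Case 3: the chord reaches the trace of an outer vertex.} Near this trace there is one chord in each sector, running along its arms. The centre crosses this chord when the sector is renewed. So the limits from the negative and the positive side form the collections~$\Pi_b$ and~$\Pi_w$ of the fan, with the signs defined in Section~\ref{fan-sec}.

\smallskip
There are finitely many limit rectangles, so there are finitely many families. Together with their limits, and ordered by the co-orientation, they are packs. Subdivide the packs so that all corner arcs are short, cutting at rectangles that belong to distinct non-special leaves. Let~$\Xi$ be the resulting collection.

\begin{prop}\label{diagram-prop}
$\Xi$ is a rectangular diagram of a foliation.
\end{prop}

\begin{proof}
For each special leaf choose its negative or its positive side, and take the limit chords from that side. Together with the ordinary chords and those of~$\partial M$, they form a disjoint system at every moment, once the limit chords are drawn just off the leaf. We claim that the corresponding rectangles are pairwise compatible.

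Let~$(\theta,\varphi)$ be a corner of one of them. At the time~$\theta$ the centre crosses an arc or a saddle~$Z$ of the system, and~$\varphi$ is an end of~$Z$. A chord that is not a part of~$Z$ is disjoint from it and so does not separate~$\varphi$ from the centre. Its rectangle does not contain~$(\theta,\varphi)$. The ends of~$Z$ cut the $\varphi$-circle into two or four arcs. These are, alternately, the $\varphi$-sides of the rectangles that end at~$\theta$ and of those that begin at~$\theta$. This gives~\eqref{compat-eq}. The signs satisfy the required condition because they come from a co-orientation.

Thus two rectangles from~$\Xi$ can be incompatible only if they are limits from opposite sides of one special leaf, or are two copies of a rectangle at which we cut. In both cases one is last in its pack and the other is first.

A corner arc is a part of the graph of the holonomy from~$\gamma$ to~$K$ along a branch of the trace through the centre. The ends of this trace are distinct, and so are their limits from either side. Hence at most one germ of a corner arc leaves a given point of~$\mathbb T^2$ in the positive direction, and at most one arrives at it. Two short corner arcs that meet therefore form a sloped arc, with agreeing orientations. This proves condition~(1) of Definition~\ref{diagram-def}.

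Apart from the tubes, $\Pi_{\max}(\Xi)$ consists of the limits from the negative sides and the rectangles at which we cut. The collection~$\Pi_{\min}(\Xi)$ is described in the same way with the positive sides. Switch the special leaves from one side to the other, one at a time. Each intermediate collection is a diagram by the claim above. Each switch is achieved by positive moves, by Case~2 or by Proposition~\ref{fan-prop}. This proves~(2).

Suppose that~(3) fails. Rectangles from different leaves share no corners, so there is a closed diagram made of limit rectangles from one special leaf. If it contains one rectangle taking part in a saddle, it contains all four. But every saddle of the limit involves an ordinary chord of the special leaf, and the rectangle of such a chord is not in~$\Pi_{\max}(\Xi)$. So the closed diagram has no saddles. A component of it is then formed by a single chord that persists for all times. The neighbouring leaves are spheres, contrary to Lemma~\ref{coor-lem}.
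\end{proof}

\section{Recovering the foliation}\label{recover-sec}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
It remains to show that~$\widehat\Xi$ is isotopic to~$\mathscr F$. We compare the two after splitting the special leaves open, as in Denjoy's construction; see~\cite{G92}.

In~$\mathscr F$, replace each special leaf~$F$ by~$F\times[0;1]$ and delete the interior of this product. If~$F$ contains a vertex, let its two copies pass on either side of the vertex. We get a lamination~$\Lambda$ that meets the tetrahedra in normal discs. Among the tiles of~$\Xi$, a special leaf is represented by its two limit surfaces, which share all the ordinary tiles. Separate them along their common part to get a lamination~$\Lambda'$. The regions between the two copies of a special leaf will be called \emph{gaps}.

For each~$k$ choose a time~$t_k$, not in a pause, at which the centre is on~$\alpha_k$. For the page containing the $j$th arc of~$\widehat R$, this time is~$\theta_j$. Move the pages~$D_k$ slightly apart. We construct a homeomorphism~$g$ of~$\mathbb S^3$ that takes~$\Lambda'$ to~$\Lambda$ and~$\mathscr P_{t_k}$ to~$D_k$.

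On the binding, $g$ is given by the identification of the $\varphi$-circle with~$K$. By the definition of the rectangles, two points of the binding are joined by an arc of~$\Lambda'\cap\mathscr P_{t_k}$ exactly when their images are joined by an arc of~$\Lambda\cap D_k$. So~$g$ extends to these pages, matching the arcs.

Between~$t_{k-1}$ and~$t_k$ there is only one flip, and a chord takes part in at most one saddle. Therefore~$\Lambda'$ meets the ball between~$\mathscr P_{t_{k-1}}$ and~$\mathscr P_{t_k}$ in discs. The same is true of~$\Lambda$ and the ball between~$D_{k-1}$ and~$D_k$. The map already defined matches the boundaries of these discs. The discs fall into finitely many families of parallel ones. Extend~$g$ over these families, and then over the remaining balls by coning. The result preserves~$N$ and can be chosen to preserve~$\widehat R$.

In particular, the gaps of~$\Lambda'$ are products, like those of~$\Lambda$. Collapsing the former gives~$\widehat\Xi$, and collapsing the latter gives~$\mathscr F$. We can choose~$g$ to respect the collapses on all the pieces of the gaps that lie between parallel discs, by defining it on each parallel family before splitting. This leaves only a compact part of each gap, where we have two product structures that agree on the vertical boundary. The two identifications of the bottom with the top are then isotopic relative to the boundary~\cite[Section~3]{W68}. Changing such an identification by an isotopy changes the foliation by an isotopy. Hence~$g(\widehat\Xi)$ is isotopic to~$\mathscr F$ relative to~$\partial M$.

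The layering is standard. So, after an isotopy preserving~$\widehat R$, the map~$g$ takes the binding and each page~$\mathscr P_{t_k}$ to themselves, preserving orientations. These pages and the link cut the sphere into cells, and the Alexander trick shows that~$g$ is isotopic to the identity as a homeomorphism of~$(\mathbb S^3,\widehat R)$. By the uniqueness of regular neighbourhoods, the isotopy can be chosen to preserve~$N$.

Finally, an isotopy of a boundary leaf extends to an isotopy of~$M$ that preserves every leaf. To see this, split it into isotopies supported in small discs, and damp each of them out in a flow box. Composing with the inverse of such an extension makes our isotopy stationary on~$\partial M$. Thus~$\widehat\Xi$ is isotopic to~$\mathscr F$ relative to~$\partial M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B83} D.\,Bennequin, Entrelacements et \'equations de Pfaff, \emph{Ast\'erisque} \textbf{107--108} (1983), 87--161.

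\bibitem{BK} F.\,Bernhart, P.\,Kainen, The book thickness of a graph, \emph{J. Combin. Theory Ser. B} \textbf{27} (1979), 320--331.

\bibitem{BM90} J.\,Birman, W.\,Menasco, Studying links via closed braids IV: composite links and split links, \emph{Invent. Math.} \textbf{102} (1990), 115--139.

\bibitem{C00} D.\,Calegari, Foliations transverse to triangulations of 3-manifolds, \emph{Comm. Anal. Geom.} \textbf{8} (2000), 133--158; arXiv:math/9803109.

\bibitem{C01} D.\,Calegari, Leafwise smoothing laminations, \emph{Algebr. Geom. Topol.} \textbf{1} (2001), 579--587.

\bibitem{CD} M.\,Chernavskikh, I.\,Dynnikov, Rectangular diagrams of foliations, \emph{Trudy Mat. Inst. Steklova}, doi:10.4213/tm4508; arXiv:2508.07732.

\bibitem{DP17} I.\,Dynnikov, M.\,Prasolov, Rectangular diagrams of surfaces: representability, \emph{Sb. Math.} \textbf{208} (2017), 791--841.

\bibitem{DP20} I.\,Dynnikov, M.\,Prasolov, Rectangular diagrams of surfaces: the basic moves, \emph{Proc. Int. Geom. Cent.} \textbf{13} (2020), no.~4, 50--88.

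\bibitem{DP21} I.\,Dynnikov, M.\,Prasolov, Rectangular diagrams of surfaces: distinguishing Legendrian knots, \emph{J. Topol.} \textbf{14} (2021), 701--860.

\bibitem{G83} D.\,Gabai, Foliations and the topology of 3-manifolds, \emph{J. Differential Geom.} \textbf{18} (1983), 445--503.

\bibitem{G92} D.\,Gabai, Taut foliations of 3-manifolds and suspensions of~$S^1$, \emph{Ann. Inst. Fourier} \textbf{42} (1992), 193--208.

\bibitem{JR} W.\,Jaco, J.\,H.\,Rubinstein, Layered-triangulations of 3-manifolds, arXiv:math/0603601.

\bibitem{T74} W.\,Thurston, The theory of foliations of codimension greater than one, \emph{Comment. Math. Helv.} \textbf{49} (1974), 214--231.

\bibitem{W68} F.\,Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
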